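\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[width=15cm, left=3cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[2]{\ket{#1}\bra{#2}}

\begin{document}

\title{The optimal local broadcasting of entanglement for quantum teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two distant observers share a pure two-qubit state and convert it into $N$ pairs, each of which is then used for standard teleportation. We determine exactly which $N$-tuples of fidelities above the classical value $2/3$ they can reach with arbitrary local channels. The answer holds for every initial pure state, every $N$, and every degree of asymmetry, and it is attained by beam splitters. The proof rests on a monogamy relation: the largest eigenvalues of the Choi matrices of the $N$ outputs of a qubit channel add up to at most $N+1$. We also find the exact range of the fidelities when shared randomness or classical communication is allowed. Finally, we show that the local universal cloning machines are strictly suboptimal, and that the advantage of the nonlocal universal cloning machine disappears once the observers share randomness or the initial state is weakly entangled.
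\end{abstract}

\section{Introduction}

A maximally entangled pair of qubits allows the perfect teleportation of one qubit \cite{Bennett}. A mixed pair is called useful if it gives a fidelity above the classical value $2/3$, and the useful states were characterized in Refs.~\cite{HHH96}, \cite{HHH99}. It is therefore natural to ask how many useful pairs can be obtained from a single one, and how good they can be.

Bu\v{z}ek {\it et al.} obtained two entangled pairs from one by applying a universal cloning machine at each side \cite{Buzek97}. This process is known as the local broadcasting of entanglement. A nonlocal version was given in Ref.~\cite{Buzek98}. Asymmetric cloners were considered in Refs.~\cite{Ghiu03}, \cite{Jain}, state-dependent ones in Ref.~\cite{Shukla}, and the splitting of only one of the two qubits in Ref.~\cite{Bruss}. Bandyopadhyay and Kar optimized over local universal cloners and found that these cannot produce more than two entangled pairs \cite{BK}.

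Recently, Ghiu, C\^{\i}rneci, and Nemne\c{s} studied the two pairs generated from $\alpha\ket{00}+\beta\ket{11}$ by asymmetric universal cloners \cite{GCN}. For a class of $X$ states containing these outputs, they related the fidelity of teleportation to the concurrence by $F=(2+C)/3$. They deduced that every entangled output is useful, and that the nonlocal cloner gives higher fidelities than the local ones. All these works treat particular families of machines. To our knowledge, the optimum over all local channels was not known, even for two pairs.

Our main aim is to find this optimum. We prove that, starting from a pure state of concurrence $C>0$, local channels can produce $N$ pairs with fidelities at least $F_1,\dots,F_N\ge 2/3$ if and only if
\begin{equation}
\sum_{i=1}^N\left(\sqrt{6F_i-3-C}-\sqrt{1-C}\right)\le \sqrt{1+C}-\sqrt{1-C}.
\label{main}
\end{equation}
Our second aim is to find what shared randomness and classical communication add.

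In Section 2, we bound the fidelity of one output pair in terms of one number attached to each local channel. In Section 3, we prove that these numbers obey a linear monogamy relation. Section 4 contains the proof of the criterion (\ref{main}). Protocols with shared randomness or classical communication are treated in Section 5. In Section 6, we compare the optimal protocols with the cloning machines of Ref.~\cite{GCN}, and Section 7 contains our conclusions.

\section{Fidelity of teleportation after two local channels and its relation to the Choi matrices}

Let $f(\rho)$ be the largest overlap of a two-qubit state $\rho$ with a maximally entangled state. The fidelity of the standard teleportation, optimized over local unitary operators, is \cite{HHH99}
\begin{equation}
F(\rho)=\frac{2f(\rho)+1}{3}=\frac23+\frac13\,G(\rho),\qquad G(\rho)=2f(\rho)-1 .
\end{equation}
The state is useful iff $G(\rho)>0$, and in this case $F$ coincides with the maximal fidelity used in Refs.~\cite{HHH96}, \cite{GCN}. Every two-qubit state satisfies \cite{VV}
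\begin{equation}
G(\rho)\le C(\rho),
\label{GC}
\end{equation}
where $C$ is the concurrence \cite{Wootters}. Equality holds for the pure states and for the $X$ states of the theorem in Ref.~\cite{GCN}.

Up to local unitary operators, the initial entangled state of Alice and Bob is
\begin{equation}
\ket\psi=\alpha\ket{00}+\beta\ket{11},\qquad \alpha\ge\beta>0,\qquad \alpha^2+\beta^2=1,
\label{psi}
\end{equation}
and its concurrence is $C=2\alpha\beta$.

A channel $\Lambda$ acting on a qubit is described by its Choi matrix
\begin{equation}
J_\Lambda=\sum_{k,l=0}^1\proj kl\otimes\Lambda(\proj kl)\ge0 .
\end{equation}
The partial trace of $J_\Lambda$ over the output is $I$, so that $\Tr J_\Lambda=2$. We define
\begin{equation}
\eta(\Lambda)=\max\{0,\ \lambda_{\max}(J_\Lambda)-1\}\in[0,1].
\end{equation}
When the output is a qubit, $\eta(\Lambda)$ is the negativity of the state $J_\Lambda/2$, normalized to one for a Bell state. It governs the best singlet fraction obtainable with one use of $\Lambda$ \cite{Pal}. Here we need a bound for two channels acting together.

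\medskip
{\bf Theorem 1.} {\it Let ${\cal A}$ and ${\cal B}$ be qubit channels, with $\eta=\eta({\cal A})$ and $\eta'=\eta({\cal B})$. The state $\rho=({\cal A}\otimes{\cal B})(\proj\psi\psi)$ satisfies}
\begin{equation}
G(\rho)\le\beta(\alpha-\beta)(\eta+\eta')+2\beta^2\eta\eta' .
\label{bound1}
\end{equation}

{\bf Proof.} A unitary operator applied after ${\cal B}$ does not change $\eta'$. Hence we may assume that $f(\rho)$ is attained by $(\ket{00}+\ket{11})/\sqrt2$. Let $D={\rm diag}(\alpha,\beta)$ have the entries $d_0,d_1$, and put
\begin{equation}
M=(\sqrt D\otimes I)\,J_{\cal A}\,(\sqrt D\otimes I),\qquad M'=(\sqrt D\otimes I)\,J_{\cal B}\,(\sqrt D\otimes I).
\end{equation}
Both matrices are positive and have the trace $t=\alpha+\beta$. Moreover,
\begin{equation}
2f(\rho)=\sum_{k,l}d_kd_l\Tr\left[{\cal A}(\proj kl)\,{\cal B}(\proj kl)^T\right]=\Tr\left(MM'^{\,T}\right).
\end{equation}

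The matrix $M$ has the same spectrum as $J_{\cal A}^{1/2}(D\otimes I)J_{\cal A}^{1/2}$. Writing $D=\beta I+(\alpha-\beta)\proj00$, we get
\begin{equation}
\lambda_{\max}(M)\le\beta\,\lambda_{\max}(J_{\cal A})+(\alpha-\beta)\,\lambda_{\max}\big({\cal A}(\proj00)\big)\le\alpha+\beta\eta=:m .
\end{equation}
In the same way, $\lambda_{\max}(M')\le\alpha+\beta\eta'=:m'$. Notice that $t/2\le m\le t$.

Let $\lambda_k$ and $\lambda_k'$ be the eigenvalues of $M$ and $M'$ in decreasing order. The von Neumann trace inequality gives
\begin{align}
2f(\rho)&\le\sum_k\lambda_k\lambda_k'\le\lambda_1(\lambda_1'-\lambda_2')+t\lambda_2'\le m(\lambda_1'-\lambda_2')+t\lambda_2'\nonumber\\
&=(2m-t)\lambda_1'+(t-m)(\lambda_1'+\lambda_2')\nonumber\\
&\le(2m-t)m'+(t-m)t=mm'+(t-m)(t-m').
\end{align}
The last expression equals
\begin{equation}
(\alpha+\beta\eta)(\alpha+\beta\eta')+\beta^2(1-\eta)(1-\eta')=1+\beta(\alpha-\beta)(\eta+\eta')+2\beta^2\eta\eta',
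\end{equation}
and Eq.~(\ref{bound1}) follows. $\square$

\section{A monogamy relation for the outputs of a channel acting on a qubit}

\subsection{The spin flip of the reference qubit}

Let $R$ be a qubit. For an operator $X$ on $R\otimes A$, where $A$ has any finite dimension, we define
\begin{equation}
\widetilde X=I_R\otimes\Tr_RX-X .
\end{equation}
This is the spin flip of Ref.~\cite{Wootters}, applied to $R$ alone. From now on, identity factors are often omitted. We need two properties of this operation.

\medskip
{\bf Lemma 1.} {\it Let $X\ge0$ act on $R\otimes A$ and $Y\ge0$ on $R\otimes B$, where $A$ and $B$ are different systems. Then $\widetilde XY+\widetilde YX=I_R\otimes Z$, where $Z$ is a positive operator on $A\otimes B$.}

{\bf Proof.} For $2\times2$ matrices $x$ and $y$, the polarized Cayley--Hamilton identity reads
\begin{equation}
\tilde xy+\tilde yx=(\Tr x\Tr y-\Tr xy)\,I=\bra\epsilon x\otimes y\ket\epsilon\,I,\qquad \ket\epsilon=\ket{01}-\ket{10}.
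\end{equation}
We expand $X$ and $Y$ in product operators and use the fact that operators on $A$ commute with operators on $B$. This gives $Z=\bra\epsilon X_{RA}\otimes Y_{R'B}\ket\epsilon$, where $\ket\epsilon$ belongs to two copies $R,R'$ of the qubit. This operator is positive. $\square$

\medskip
{\bf Lemma 2.} {\it Let $\ket\phi=c\ket{00}+s\ket{11}$ be the Schmidt decomposition of a unit vector in $R\otimes A$, with $c,s>0$. Let $\sigma={\rm diag}(c^2,s^2)$ be its reduced state on $R$, and let $Q$ project onto the subspace of $A$ orthogonal to $\ket0$ and $\ket1$. Define
\begin{equation}
h=\sigma\otimes I-\proj\phi\phi,\qquad \ket\chi=s\ket{00}+c\ket{11},\qquad g=\tilde\sigma\otimes Q+\proj\chi\chi .
\end{equation}
Then $g\ge0$ and $\tilde g=h$. In addition, for every operator $\omega$ on $R$,}
\begin{equation}
hg=c^2s^2\,I\otimes Q-cs\,\proj\phi\chi,\qquad \bra\chi\omega\ket\phi=cs\Tr\omega .
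\label{hg}
\end{equation}

{\bf Proof.} We have $\tilde\sigma={\rm diag}(s^2,c^2)$, hence $g\ge0$. Further, $h=\sigma\otimes Q+h'$, with
\begin{equation}
h'=c^2\proj{01}{01}+s^2\proj{10}{10}-cs\,(\proj{00}{11}+\proj{11}{00}).
\end{equation}
The flip of $\proj\chi\chi$ is $I\otimes(s^2\proj00+c^2\proj11)-\proj\chi\chi=h'$, so that $\tilde g=h$. The first identity in (\ref{hg}) follows from $\sigma\tilde\sigma=c^2s^2I$ and $h'\ket\chi=-cs\ket\phi$. The second one is $\bra\chi\omega\ket\phi=cs\,(\omega_{00}+\omega_{11})$. $\square$

\subsection{The monogamy relation}

Consider a channel from one qubit to the finite-dimensional systems $a_1,\dots,a_N$. We denote by $\Lambda_i$ the channel obtained by keeping only the output $a_i$.

\medskip
{\bf Theorem 2.} {\it For every such channel,}
\begin{equation}
\sum_{i=1}^N\eta(\Lambda_i)\le1 .
\label{mono}
\end{equation}

{\bf Proof.} The channel is implemented by an isometry $V:{\mathbb C}^2\to{\cal H}=a_1\otimes\dots\otimes a_N\otimes E$, where $E$ is a finite-dimensional ancilla. Put
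\begin{equation}
\ket\Psi=\sum_{k=0}^1\ket k_R\otimes V\ket k .
\end{equation}
The reduced operator of $\ket\Psi$ on $R$ is $I$, and the one on $R\otimes a_i$ is $J_i=J_{\Lambda_i}$. Let $\mu_i=\lambda_{\max}(J_i)$. We shall prove by induction on $N$ that
\begin{equation}
\sum_{i=1}^N\mu_i\le N+1 .
\label{summu}
\end{equation}
This implies (\ref{mono}), because the outputs with $\mu_i\le1$ may be regarded as parts of $E$.

For $N=1$, we have $\mu_1\le\Tr J_1=2$. For $N>1$, we fix all the spaces and choose, by compactness, an isometry $V$ that maximizes $\sum_i\mu_i$. If some $\mu_i\le1$, we include $a_i$ in $E$ and apply the induction hypothesis. We may thus assume that $\mu_i>1$ for all $i$.

Let $\sqrt{\mu_i}\,\ket{\phi_i}\ket{v_i}$ be a leading term in the Schmidt decomposition of $\ket\Psi$ between $R\otimes a_i$ and the remaining systems. The projector $\Pi_i=I_{a_i}\otimes\proj{v_i}{v_i}$ acts on ${\cal H}$, and
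\begin{equation}
J_i\ket{\phi_i}=\mu_i\ket{\phi_i},\qquad \Pi_i\ket\Psi=\proj{\phi_i}{\phi_i}\Psi\rangle=\sqrt{\mu_i}\,\ket{\phi_i}\ket{v_i}.
\label{schmidt}
\end{equation}
The vector $\ket{\phi_i}$ is entangled, since the expectation value of $J_i$ in a product state is at most one. Therefore Lemma 2 applies to it, and we attach the index $i$ to all the objects defined there.

{\it Step 1: the condition for a maximum.} Let $T=\sum_i\Pi_i$. For any other isometry $V'$, the number $\Tr(V'^\dagger\Pi_iV')$ is the expectation value in $\ket{v_i}$ of a reduced operator having the same nonzero spectrum as the corresponding Choi matrix $J_i'$. Hence
\begin{equation}
\Tr(V'^\dagger TV')\le\sum_i\lambda_{\max}(J_i')\le\sum_i\mu_i=\Tr(V^\dagger TV).
\end{equation}
Taking $V'=e^{i\theta H}V$, with $H$ an arbitrary Hermitian operator, and differentiating at $\theta=0$, we find that $T$ commutes with $VV^\dagger$. Thus $TV=VL$, where $L=V^\dagger TV$, which means that
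\begin{equation}
T\ket\Psi=(L^T)_R\ket\Psi .
\label{TL}
\end{equation}
We multiply this equation by $\bra\Psi$ on the right and trace over ${\cal H}$. According to (\ref{schmidt}), the result is
\begin{equation}
L^T=\sum_i\Tr_{\cal H}\left(\Pi_i\proj\Psi\Psi\Pi_i\right)=\sum_i\mu_i\sigma_i .
\end{equation}
With the help of (\ref{schmidt}) and $h_i=\sigma_i-\proj{\phi_i}{\phi_i}$, Eq.~(\ref{TL}) becomes
\begin{equation}
\Big(\omega+\sum_ih_i\Big)\ket\Psi=0,\qquad \omega=\sum_i(\mu_i-1)\,\sigma_i .
\label{zero}
\end{equation}
The operator $\omega$ acts on $R$ and is positive. Its trace is $\tau=\sum_i(\mu_i-1)>0$, and we must show that $\tau\le1$.

{\it Step 2: a quadratic inequality for $\tau$.} The operator in (\ref{zero}) is Hermitian. Writing $\langle X\rangle=\bra\Psi X\ket\Psi$, we therefore have
\begin{align}
0&=\Big\langle\Big(\omega+\sum_ih_i\Big)\Big(\sum_jg_j\Big)\,\omega\Big\rangle\nonumber\\
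&=\sum_{i<j}\big\langle(h_ig_j+h_jg_i)\,\omega\big\rangle+\sum_i\langle h_ig_i\,\omega\rangle+\sum_i\langle\omega\,g_i\,\omega\rangle .
\label{three}
\end{align}
We estimate the three sums in turn.

Since $h_i=\tilde g_i$ and $g_i\ge0$, Lemma 1 gives $(h_ig_j+h_jg_i)\,\omega=\omega\otimes Z_{ij}$ with $Z_{ij}\ge0$. Hence the first sum is nonnegative.

For the second sum, Eqs.~(\ref{hg}) and (\ref{schmidt}) give
\begin{align}
\langle h_ig_i\,\omega\rangle&=c_i^2s_i^2\,\langle\omega\otimes Q_i\rangle-c_is_i\bra{\chi_i}\omega J_i\ket{\phi_i}\nonumber\\
&\ge-c_is_i\,\mu_i\bra{\chi_i}\omega\ket{\phi_i}=-\mu_ic_i^2s_i^2\,\tau .
\end{align}

For the third sum, we use $g_i\ge\proj{\chi_i}{\chi_i}$ and $J_i\ge\mu_i\proj{\phi_i}{\phi_i}$:
\begin{equation}
\langle\omega\,g_i\,\omega\rangle\ge\bra{\chi_i}\omega J_i\,\omega\ket{\chi_i}\ge\mu_i\,|\bra{\chi_i}\omega\ket{\phi_i}|^2=\mu_ic_i^2s_i^2\,\tau^2 .
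\end{equation}
Substituting these estimates into (\ref{three}), we obtain
\begin{equation}
0\ge(\tau^2-\tau)\sum_i\mu_ic_i^2s_i^2 .
\end{equation}
The sum is strictly positive, so $\tau\le1$. This proves (\ref{summu}). $\square$

\medskip
Theorem 2 can be placed next to earlier results in three ways.
\begin{itemize}
\item For qubit outputs, it states that the negativities of a maximally mixed qubit with $N$ other qubits add up to at most one. The usual monogamy relations for the negativity need no assumption on the reduced state, but they bound the sum of the squares \cite{OuFan}, \cite{Lyu}.
\item The singlet monogamy of Ref.~\cite{Kay} gives the bound $N+1$ for the sum of the expectation values of the $J_i$ in maximally entangled states. In (\ref{summu}), each $J_i$ is tested on its best state. This difference matters for channels that are not unital, such as the optimal ones found below.
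\item For arbitrary unit vectors $\ket{v_i}$, Eq.~(\ref{summu}) shows that the two largest eigenvalues of $\sum_i\Pi_i$ add up to at most $N+1$. This is one of the inequalities in the strong spin alignment conjecture of Alhejji and Knill, who proved the case of two summands \cite{AK}. Song and Chen showed that the next inequality, for three eigenvalues, is already false for three qubits \cite{SC}. Thus the direct analogue of (\ref{summu}) fails for a qutrit input.
\end{itemize}

\section{Broadcasting of entanglement using arbitrary local channels}

Alice now applies any channel from her qubit to the qubits $a_1,\dots,a_N$, and Bob independently applies any channel from his qubit to $b_1,\dots,b_N$. The two channels may differ and may depend on $\ket\psi$. We write $\rho_i$ for the state of the pair $a_ib_i$.

In Refs.~\cite{Buzek97}, \cite{GCN}, the separability of the local pair $a_1a_2$ is also examined. We do not require it, because it has no effect on teleportation. Our upper bounds remain valid if it is required. The protocol of Section 4.1 does not satisfy it, while that of Section 5 does.

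\subsection{The output states generated by two beam splitters}

Let $x_i\ge0$ with $\sum_ix_i=1$. Suppose that both observers apply the isometry
\begin{equation}
W\ket0=\ket{0\cdots0},\qquad W\ket1=\sum_{i=1}^N\sqrt{x_i}\;\ket{0\cdots1_i\cdots0}.
\label{W}
\end{equation}
The case $\sum_ix_i<1$ is covered by adding one output and discarding it. This isometry describes a beam splitter acting on at most one photon. For $N=2$, it is the phase-covariant cloner of Niu and Griffiths \cite{Niu}. The transfer of entanglement to many qubits by sharing one excitation was studied in Ref.~\cite{Chan}. What is new here is the optimality of this process.

The $i$-th output is an amplitude damping channel. Its Choi matrix has the nonzero eigenvalues $1\pm x_i$, so that $\eta=x_i$ and Theorem 2 is saturated. The output pairs are the $X$ states
\begin{equation}
\rho_i=\begin{pmatrix}
\alpha^2+\beta^2(1-x_i)^2&0&0&\alpha\beta x_i\\
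0&\beta^2x_i(1-x_i)&0&0\\
0&0&\beta^2x_i(1-x_i)&0\\
\alpha\beta x_i&0&0&\beta^2x_i^2
\end{pmatrix}.
\label{out}
\end{equation}
Their overlap with $(\ket{00}+\ket{11})/\sqrt2$ is $[1+\gamma(x_i)]/2$, where
\begin{equation}
\gamma(x)=2\beta(\alpha-\beta)\,x+2\beta^2x^2 .
\end{equation}
Together with Theorem 1, this gives $G(\rho_i)=\gamma(x_i)$.

\subsection{The exact range of the fidelities of teleportation}

{\bf Theorem 3.} {\it Let the initial state be (\ref{psi}), and let $F_1,\dots,F_N\ge2/3$. There exist local channels such that $F(\rho_i)\ge F_i$ for all $i$ if and only if the inequality (\ref{main}) holds. In that case, two identical beam splitters (\ref{W}) give $F(\rho_i)=F_i$ for all $i$.}

{\bf Proof.} The function $\gamma$ is strictly increasing for $x\ge0$, and $\gamma(0)=0$. Let $x_i\ge0$ be the solution of $\gamma(x_i)=3F_i-2$. Since $(\alpha\pm\beta)^2=1\pm C$, we find
\begin{equation}
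x_i=\frac{\sqrt{(\alpha-\beta)^2+2(3F_i-2)}-(\alpha-\beta)}{2\beta}=\frac{\sqrt{6F_i-3-C}-\sqrt{1-C}}{\sqrt{1+C}-\sqrt{1-C}}.
\label{xi}
\end{equation}
Thus (\ref{main}) is equivalent to $\sum_ix_i\le1$. If this condition holds, the beam splitters with these parameters give the required fidelities.

Conversely, suppose that some local channels give $F(\rho_i)\ge F_i$. Let $\eta_i$ and $\eta_i'$ be the values of $\eta$ for the $i$-th outputs of Alice and Bob. Theorem 1 and the inequality $\eta_i\eta_i'\le(\eta_i+\eta_i')^2/4$ imply
\begin{equation}
\gamma(x_i)\le G(\rho_i)\le\gamma\left(\frac{\eta_i+\eta_i'}{2}\right).
\end{equation}
Therefore $x_i\le(\eta_i+\eta_i')/2$. Applying Theorem 2 to each observer, we get $\sum_ix_i\le1$. $\square$

\medskip
If only some outputs of a protocol are useful, the theorem applies to those outputs. We note the following consequences.
\begin{itemize}
\item The largest fidelity that $N$ pairs can reach simultaneously is
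\begin{equation}
F_N^{\rm loc}=\frac23+\frac{2\beta}{3}\left(\frac{\alpha-\beta}{N}+\frac{\beta}{N^2}\right).
\label{sym}
\end{equation}
It exceeds $2/3$ for every entangled initial state and every $N$. It is attained by balanced beam splitters, whatever the values of $\alpha\ge\beta$.
\item For a Bell state, the criterion (\ref{main}) becomes $\sum_i\sqrt{3F_i-2}\le1$, and $F_N^{\rm loc}=2/3+1/(3N^2)$.
\item For $N\ge2$, the Bell state is not the best initial state. With $\beta=\sin\theta$, the maximum of (\ref{sym}) is reached at $\tan2\theta=N/(N-1)$, and it equals
\begin{equation}
\frac23+\frac{\sqrt{N^2+(N-1)^2}-(N-1)}{3N^2}.
\end{equation}
\end{itemize}

The same argument solves the problem when the initial state has suffered equal losses at the two sides, i.e., when it is the mixed state (\ref{out}) with $x_i$ replaced by a transmissivity $u$. The lost part is then one more output of each observer, with $\eta=1-u$. Theorem 2 leaves $\sum_i\eta_i\le u$ for the others, and the transmissivities of successive beam splitters multiply. Hence the exact criterion is $\sum_ix_i\le u$, with $x_i$ given by (\ref{xi}) and $C=2\alpha\beta$.

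\section{Broadcasting of entanglement using shared randomness and classical communication}

The range found above is not convex, so shared randomness enlarges it. We now show that it gives the whole range available to local operations and classical communication (LOCC). This is a short consequence of two known results:
\begin{itemize}
\item for any two-qubit state $\varrho$ and any qubit channel $\Lambda$, one has $C\big(({\rm id}\otimes\Lambda)(\varrho)\big)\le C(J_\Lambda/2)\,C(\varrho)$ \cite{Konrad};
\item in any state of $N+1$ qubits, the squared concurrences of one qubit with the other $N$ add up to at most one \cite{OV}.
\end{itemize}

{\bf Theorem 4.} {\it Any LOCC protocol that converts a two-qubit state $\rho$ into $N$ pairs of qubits satisfies
\begin{equation}
\sum_{i=1}^NC(\rho_i)\le C(\rho).
\label{sumC}
\end{equation}
Suppose in addition that $G(\rho)=C(\rho)$, as is the case for all pure states. Then fidelities at least $F_1,\dots,F_N\ge2/3$ can be reached by LOCC if and only if
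\begin{equation}
\sum_{i=1}^N(3F_i-2)\le C(\rho),
\label{simplex}
\end{equation}
and shared randomness is sufficient for reaching them.}

{\bf Proof.} Suppose first that Alice and Bob apply independent channels, whose outputs are ${\cal A}_i$ and ${\cal B}_i$. We apply the first result above twice, then the Cauchy--Schwarz inequality and the second result:
\begin{equation}
\sum_iC(\rho_i)\le C(\rho)\sum_iC(J_{{\cal A}_i}/2)\,C(J_{{\cal B}_i}/2)\le C(\rho).
\label{indep}
\end{equation}

A general LOCC protocol has Kraus operators $A_k\otimes B_k$, with $\sum_kA_k^\dagger A_k\otimes B_k^\dagger B_k=I$. By the convexity of the concurrence and an optimal decomposition of $\rho$, it is enough to consider a pure input. We write $A_k=V_k|A_k|$ and $B_k=V_k'|B_k|$, where $V_k$ and $V_k'$ are isometries. After the action of $|A_k|\otimes|B_k|$, the probability of the branch multiplied by its concurrence equals $\det|A_k|\det|B_k|\,C(\rho)$. Using (\ref{indep}) for the isometries, and convexity once more, we get
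\begin{equation}
\sum_iC(\rho_i)\le C(\rho)\sum_k\det|A_k|\det|B_k|\le\frac{C(\rho)}{4}\sum_k\Tr(A_k^\dagger A_k)\Tr(B_k^\dagger B_k)=C(\rho).
\end{equation}
This proves (\ref{sumC}), and the necessity of (\ref{simplex}) follows from (\ref{GC}).

For sufficiency, the observers choose a common index $i$ with probability $x_i$ and place the initial pair in the position $i$. They fill the other positions with a product state whose overlap with the optimal maximally entangled state for $\rho$ is $1/2$. Then $G(\rho_i)\ge x_iG(\rho)=x_iC(\rho)$, and the probabilities $x_i$ are arbitrary. $\square$

\medskip
For the state (\ref{psi}), the filling state can be $\ket{00}$, independently of $\alpha$ and $\beta$. The best common fidelity is $2/3+C/(3N)$. For a Bell state, shared randomness thus raises the excess over $2/3$ from $1/(3N^2)$ to $1/(3N)$, and communication brings no further gain.

\section{A comparison with the local and nonlocal universal cloning machines}

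We take $N=2$ and the cloning machines of Ref.~\cite{GCN}, with the parameters $0<p<1$ and $q=1-p$.

\subsection{The local cloning machines}

The two outputs of the local cloner are depolarizing channels with the shrinking factors
\begin{equation}
r_1=\frac{2p}{1+p^2+q^2},\qquad r_2=\frac{2q}{1+p^2+q^2},
\end{equation}
both smaller than one. They give $G_i=r_i^2C-(1-r_i^2)/2$. Their values of $\eta$ are $x_i=\max\{0,(3r_i-1)/2\}$, and $x_1+x_2\le1$ by Theorem 2.

If $r_i<1/3$, then $G_i<0=\gamma(x_i)$. Otherwise, we use $C\le1$ and $\gamma(x)-Cx^2=2\beta(\alpha-\beta)x(1-x)\ge0$ to obtain
\begin{equation}
G_i\le C\,\frac{3r_i^2-1}{2}=C\left[x_i^2-\frac34(1-r_i)^2\right]<\gamma(x_i).
\end{equation}
Therefore, for every initial state and every $p$, the beam splitters with the parameters $x_1,x_2$ give strictly higher fidelities for both pairs.

\subsection{The nonlocal cloning machine}

Put $w=p^2+q^2\ge1/2$. The outputs of the nonlocal cloner are $\kappa_i\proj\psi\psi+(1-\kappa_i)I/4$, where \cite{GCN}
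\begin{equation}
\kappa_1=\frac{1-q^2+3p^2}{1+3w},\qquad \kappa_2=\frac{1-p^2+3q^2}{1+3w}.
\end{equation}
They give $G_i=\kappa_i(C+1/2)-1/2<C$, and
\begin{equation}
C-G_1-G_2=\frac{2w-(1-w)C}{1+3w}>0 .
\end{equation}
Hence $\max\{G_1,0\}+\max\{G_2,0\}<C$. By Theorem 4, local operations with shared randomness give strictly higher fidelities for both pairs, for every initial state and every $p$.

For weakly entangled states, even shared randomness is unnecessary. In the symmetric case, the nonlocal cloner gives $G=(3C-1)/5$, while the beam splitters give $G=(C-\beta^2)/2$. The second value is larger iff $2\alpha^2-2\alpha\beta-3\beta^2>0$, that is,
\begin{equation}
\frac\alpha\beta>\frac{1+\sqrt7}{2},\qquad\mbox{or}\qquad \alpha>0.8767\ldots
\end{equation}
The common fidelity of two pairs in the four scenarios is given below.

\begin{center}
\begin{tabular}{lccc}
\hline
Scenario & $3F-2$ & $F$ for $\alpha^2=1/2$ & $F$ for $\alpha^2=9/10$\\
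\hline
Local universal cloners & $(8C-5)/18$ & $13/18$ & $179/270$\\
Optimal local channels & $(C-\beta^2)/2$ & $3/4$ & $3/4$\\
Nonlocal universal cloner & $(3C-1)/5$ & $4/5$ & $18/25$\\
Optimal LOCC & $C/2$ & $5/6$ & $23/30$\\
\hline
\end{tabular}
\end{center}

These comparisons do not contradict Ref.~\cite{GCN}. A universal cloner uses no information about its input. Our protocols use the Schmidt basis, which is fixed in the family considered there, and the beam splitters also use the knowledge of which coefficient is the larger one. The upper bounds of Theorems 3 and 4 hold even when the initial state is completely known.

\section{Conclusions}

We have found the exact range of the useful fidelities of teleportation for the local broadcasting of any pure two-qubit state into any number of pairs. The optimum over all local channels is attained by two identical beam splitters. The main tool is the linear monogamy relation of Theorem 2, which holds for outputs of any finite dimension.

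With shared randomness, the range becomes the simplex $\sum_i(3F_i-2)\le C$, and classical communication does not enlarge it. The local universal cloners are therefore strictly suboptimal. The nonlocal universal cloner is surpassed by local operations with shared randomness for all initial states, and by purely local channels for the weakly entangled ones.

Three questions remain open: the exact range for a general mixed initial state, the range for initial states of higher Schmidt rank, and the range for local broadcasting when each output pair may be processed by LOCC before the standard teleportation.

\end{document}
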